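\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem{thmmain}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\AGL}{AGL}

\title{Join-coherent permutation groups: a classification and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite permutation group is join-coherent if each of its subgroups has the same orbits as a single element. Britnell and Wildon raised the problem of classifying the transitive groups with this property. We classify all those in which no primitive component is cyclic of odd prime order: they arise from the trivial group by two explicit constructions. This covers every degree $2^n$, where the join-coherent $2$-groups are counted by the Catalan numbers. Components of odd prime order lead to linear codes, and we give an exact criterion for extensions by a code in the coprime case.

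We then prove that recognizing transitive join-coherent groups is coNP-hard, even for soluble groups containing a full cycle. So, unless $\mathrm{NP}=\mathrm{coNP}$, no classification by efficiently verifiable constructions can cover all the remaining groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of permutations of a finite set $\Omega$. The cycles of an element $g\in G$ form a partition $\pi(g)$ of $\Omega$. Following Britnell and Wildon \cite{BW}, we call $G$ \emph{join-coherent} if the set of these partitions is closed under joins in the refinement order. Equivalently, every subgroup of $G$ has the same orbits as some element of $G$. A transitive join-coherent group therefore contains a full cycle.

Britnell and Wildon found the join-coherent groups that are primitive or normalize a full cycle, and decided when direct and wreath products are join-coherent. They left open the classification of all finite transitive join-coherent groups, and identified the main obstacle as the imprimitive groups that neither factorize nor normalize a full cycle. Our purpose is to carry out the classification for a large class of groups, and to prove that there is an intrinsic obstruction to completing it.

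We need two constructions. If $X$ is a set of points, then $G_X$ denotes its set-stabilizer and $G^X$ the group that $G_X$ induces on $X$. Block systems may be trivial.

\begin{definition*}
(1) Let $F$ and $M$ be transitive on $X$ and $Y$, and let $\s$ be a block system for $M$. The \emph{crested product} $F\wr_\s M$ consists of the permutations of $X\times Y$ of the form
\[ (x,y)\mapsto (xf_S,\,yg)\qquad (y\in S\in\s), \]
where $g\in M$, and $f_S\in F$ for each $S\in\s$.

(2) Let $M\le\Sym(\Z_m)$ contain $y\mapsto y+1$. A divisor $d$ of $m$ is \emph{admissible} for $M$ if the residue classes $S$ modulo $d$ are blocks and the point stabilizers in $M^S$ have odd order. Let $e$ be the largest divisor of $m$ of the form $2^jd$. The \emph{double} $D_d(M)$ consists of the permutations $g$ of $\Z_{2m}$ that induce an element of $M$ on $\Z_m$, and for which $xg-x$ modulo $2e$ depends only on $x$ modulo $d$.
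\end{definition*}

The two trivial choices of $\s$ give the wreath product and the direct product. The group of degree $12$ offered in \cite{BW} as an example of the obstacle is $D_3(C_6)$. Our first theorem describes a join-coherent group in terms of its action on a system of minimal blocks.

\begin{thmmain}\label{main:structure}
Let $G$ be transitive of degree greater than $1$, and let $\Delta$ be minimal among its blocks of size greater than $1$. Let $F=G^\Delta$, and let $M$ be the group induced on the set $Y$ of translates of $\Delta$. If $G$ is join-coherent, then so are $F$ and $M$, and up to permutation isomorphism one of the following holds:
\begin{itemize}
\item[(a)] $F$ is non-abelian and $G=F\wr_\s M$, where $|F|$ is coprime to $|M^S|$ for $S\in\s$;
\item[(b)] $F=C_2$ and $G=D_d(M)$, where $d$ is admissible for $M$;
\item[(c)] $F=C_p$ for an odd prime $p$.
\end{itemize}
Conversely, if $F$ and $M$ are transitive and join-coherent, then all the groups in \emph{(a)} and \emph{(b)} are join-coherent.
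\end{thmmain}

In case (a), $F$ is a symmetric group or a Frobenius group of prime degree, by \cite[Theorem~4]{BW}. Now fix a maximal chain of block systems for $G$, and call the primitive groups induced at its steps the \emph{components} of $G$. Theorem~\ref{main:structure} is a complete classification when no component is cyclic of odd prime order. Such a group is join-coherent if and only if it can be built from the trivial group by constructions (a) and (b).

In degree $2^n$ the answer has a closed form. Given integers $0=r_1\le\dots\le r_n$ with $r_i<i$, let $\Gamma(r_1,\dots,r_n)$ be the group of permutations $g$ of $\Z_{2^n}$ such that, for each $i$, the residue of $xg-x$ modulo $2^i$ depends only on $x$ modulo $2^{r_i}$.

\begin{thmmain}\label{main:two}
A transitive group of degree $2^n>1$ is join-coherent if and only if it is an iterated wreath product of symmetric groups and groups $\Gamma(r_1,\dots,r_j)$. Up to permutation isomorphism there are exactly $\frac1{n+1}\binom{2n}{n}$ transitive join-coherent $2$-groups of degree $2^n$, namely the groups $\Gamma(r_1,\dots,r_n)$.
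\end{thmmain}

In case (c) the kernel of the action on $Y$ is a linear code over $\F_p$. Our third theorem treats this case when $p$ does not divide $|M|$.

\begin{thmmain}\label{main:codes}
Let $G$, $F$, $M$ and $Y$ be as in the first two sentences of Theorem~\ref{main:structure}. Suppose that $F=C_p$, where $p$ is an odd prime not dividing $|M|$. Then $G$ is permutation isomorphic to $K\rtimes M\le C_p\wr M$ for an $M$-invariant subspace $K$ of $\F_p^Y$. It is join-coherent if and only if
\begin{itemize}
\item $M$ is join-coherent,
\item the supports of the words of $K$ are closed under union, and
\item for each $g\in M$, each of these supports that is $g$-invariant is the support of a word of $K$ fixed by $g$.
\end{itemize}
\end{thmmain}

For example, if $\ell<p$ is prime, then every cyclic code of length $\ell$ over $\F_p$ containing the constant words gives a join-coherent group of degree $\ell p$. There are $2^{\ell-1}$ such codes when $p\equiv1\pmod \ell$.

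Our final theorem shows that the difficulty of case (c) is unavoidable. An instance of \textsc{Exact Cover by 3-Sets} is a family of $3$-subsets of $\{1,\dots,3n\}$, and the question is whether $n$ of them cover the whole set. This problem is NP-complete \cite[Problem SP2]{GJ}.

\begin{thmmain}\label{main:hard}
From an instance of \textsc{Exact Cover by 3-Sets} one can compute, in polynomial time, generators for a transitive group $G$ that is join-coherent if and only if there is no exact cover. Hence it is \emph{coNP}-hard to decide whether a transitive group is join-coherent.

The group $G$ is soluble, contains a full cycle, and has degree $2\ell p^6$ for odd primes $\ell$ and $p$. It has a system of blocks of size $p$, induces $C_p$ on each block, and induces a join-coherent group on the set of blocks.
\end{thmmain}

A classification of the kind begun in \cite{BW} consists of basic groups, constructions and checkable side conditions. It provides each join-coherent group with a certificate, namely a recipe for building it. Constructions (a) and (b) are of this kind, since their side conditions concern only blocks and group orders. By Theorem~\ref{main:hard}, if all transitive join-coherent groups had certificates of polynomial size, verifiable in polynomial time, then $\mathrm{NP}=\mathrm{coNP}$. In this sense the general classification problem has a negative answer, and the obstruction appears in a single extension of type~(c).

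We stress that we do not list the groups in case (c). Our hard instances need $p$ to grow, and we do not know what happens when the primes are bounded, or when the degree is an odd prime power.

\subsection*{Further remarks and background}

We use two results from \cite{BW}. Theorem~4 there states that a finite primitive group is join-coherent if and only if it is a symmetric group or a subgroup of $\AGL_1(\F_p)$ acting on $p$ points. Theorem~2(a) there states that a direct product of two finite groups is join-coherent in its product action if and only if the factors are join-coherent and have coprime orders. The first result depends on the classification of finite simple groups. Our Theorems~\ref{main:codes} and~\ref{main:hard} use neither.

The constructions in Theorem~\ref{main:structure} belong to known families. The first is a case of the crested product of Bailey and Cameron \cite{BC}, and the second is a generalized wreath product of the type studied by Evdokimov and Ponomarenko \cite{EP}. The closest earlier result to case (a) is due to Muzychuk and Ponomarenko \cite[Section~4]{MP}. They show that if $G$ contains a full cycle and $F$ is insoluble, then the kernel on $Y$ is a product of diagonal subgroups. Join-coherence allows us to include soluble $F$ and to determine the whole group.

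Several problems about cycle structure are known to be NP-complete for groups with many orbits; see Cameron and Wu \cite{CW} and Lohrey and Rosowski \cite{LR}. The difficulty in Theorem~\ref{main:hard} is that the instance must be encoded in a group containing a full cycle. The idea of expressing a covering problem through words of low weight goes back to Berlekamp, McEliece and van Tilborg \cite{BMT}. The auxiliary group in Section~\ref{sec:codes} is defined by a local rule on a rooted tree, in the manner of the finitely constrained groups treated in \cite{Su}.

\subsection*{Outline}

Section~\ref{sec:general} contains general lemmas. Crested products are treated in Section~\ref{sec:crested}, and doubles in Section~\ref{sec:doubles}, where Theorems~\ref{main:structure} and~\ref{main:two} are proved. Section~\ref{sec:codes} gives a criterion for a family of groups defined by codes, of which Theorem~\ref{main:codes} is the simplest case. Section~\ref{sec:covers} uses this criterion to prove Theorem~\ref{main:hard}.

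All sets acted on are finite, and maps are written on the right. If a group on $\Z_m$ contains $y\mapsto y+1$, then each of its block systems consists of the residue classes modulo a divisor of $m$; we use this without comment.

\section{Orbits and normal subgroups}\label{sec:general}

The orbit partition of a subgroup is the join of the partitions of its elements. This gives the equivalent definition of join-coherence in the introduction, and our first lemma, which is essentially contained in \cite[Section~2]{BW}.

\begin{lemma}\label{lem:inherit}
Let $G$ be join-coherent. The subgroup fixing each part of a given partition of $\Omega$ is join-coherent. So is the group induced by $G$ on an invariant subset or an invariant partition.
\end{lemma}

\begin{proof}
If a subgroup $H$ and an element $g$ have the same orbits on $\Omega$, then $g$ fixes every set fixed by $H$. Moreover $g$ and $H$ have the same orbits on each $G$-invariant subset or partition.
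\end{proof}

In the next two lemmas $G$ is join-coherent, $Z$ is an invariant subset or an invariant partition of $\Omega$, and $N$ is the kernel of $G$ on $Z$.

\begin{lemma}\label{lem:rigid}
Let $J\le G$. If every element of $G$ has the same orbits on $Z$ as some element of $J$, then $G=JN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inherit} we may pass to $G/N$ and assume that $Z=\Omega$. We use induction on $|G|$. Suppose that $G$ moves a point $x$. The hypotheses hold for $J_x\le G_x$, so $J_x=G_x$. Some element of $G$, and hence some $h\in J$, has the same orbits as $G$. Thus $G=G_x\langle h\rangle\subseteq J$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\Delta$ be an orbit of $G$ such that $F=G^\Delta$ is primitive. If $N^\Delta\ne1$ then $N^\Delta=F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inherit}, both $F$ and its transitive normal subgroup $N^\Delta$ are join-coherent. Suppose that $F=S_k$ with $k\ge4$. A proper non-trivial normal subgroup of $F$ contains a four-group whose only non-trivial orbit has length $4$, but contains no $4$-cycle. Hence $N^\Delta=F$.

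Otherwise $F\le\AGL_1(\F_p)$ by \cite[Theorem~4]{BW}, and $N^\Delta$ contains all the $p$-cycles of $F$. Let $J=\{g\in G\mid g^\Delta\in N^\Delta\}$. Given $g\in G$, choose $h\in G$ with the same orbits as $\langle g,N\rangle$. Then $h$ induces a $p$-cycle on $\Delta$, so $h\in J$. Also $h$ has the same orbits as $g$ on $Z$. By Lemma~\ref{lem:rigid}, $G=JN=J$.
\end{proof}

The following lemma will show that both of our constructions preserve join-coherence.

\begin{lemma}\label{lem:lift}
Let $G$ be transitive, with block systems $Y$ and $\T$ such that $Y$ refines $\T$. Let bars denote actions on blocks of $Y$. For $T\in\T$ put $R=G^T$, and let $N$ be the kernel of $R\to\bar R$. Suppose that $\bar G$ is join-coherent, and that $G$ contains $N$, acting trivially outside $T$. Suppose also that for every $A\le R$:
\begin{enumerate}
\item each element of $\bar R$ fixing every orbit of $\bar A$ has a preimage in $R$ fixing every orbit of $A$;
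\item each element of $\bar R$ with the same orbits as $\bar A$ has a preimage in $R$ with the same orbits as $A$.
\end{enumerate}
Then $G$ is join-coherent.
\end{lemma}

\begin{proof}
Let $H\le G$, and choose $g\in G$ so that $\bar g$ has the same orbits as $\bar H$. The orbits of $H^T$ are the non-empty intersections of $T$ with the orbits of $H$, and similarly on $Y$.

For each $T\in\T$ choose $h\in H$ with $Tg=Th$. The image of $gh^{-1}$ in $\bar R$ fixes every orbit of $\overline{H^T}$. By (1), we may multiply $g$ on the left by an element of $N$ so that $gh^{-1}$ fixes every orbit of $H^T$. This changes $g$ only on $T$. When this has been done for all $T$, the element $g$ fixes every orbit of $H$.

Now choose one block $T$ from each cycle of $g$ on $\T$, and let $t$ be the length of the cycle. Put $A=H^T$ and $a=(g^t)^T$. Then $a$ fixes every orbit of $A$, and $\bar a$ has the same orbits as $\bar A$. By (2), there is $n\in N$ such that $na$ has the same orbits as $A$. Since $n$ fixes every orbit of $A$, we may replace $g$ by $ng$, and this replaces $a$ by $na$. The resulting element fixes every orbit of $H$, and each of its cycles meets a chosen block $T$ in a whole orbit of $H^T$. It therefore has the same orbits as $H$.
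\end{proof}

\section{Crested products}\label{sec:crested}

\begin{proposition}\label{prop:crested}
Let $F$ and $M$ be transitive and join-coherent. If $|F|$ is coprime to $|M^S|$ for $S\in\s$, then $F\wr_\s M$ is join-coherent.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the blocks $X\times\{y\}$ and $X\times S$. Here $R=F\times M^S$ and $N=F$. By coprimality, each $A\le R$ has the form $A_1\times A_2$. For (1), lift $g$ to $(1,g)$. For (2), lift $g$ to $(f,g)$, where $f\in F$ has the same orbits as $A_1$, and note that $(f,g)$ generates $\langle f\rangle\times\langle g\rangle$.
\end{proof}

\begin{proposition}\label{prop:crestedconverse}
In the notation of Theorem~\ref{main:structure}, if $G$ is join-coherent and $F$ is non-abelian, then \emph{(a)} holds.
\end{proposition}

\begin{proof}
Let $c\in G$ be a full cycle and let $K$ be the kernel of $G$ on $Y$. Since $c^{|Y|}\in K$, Lemma~\ref{lem:full} applied to $G_\Delta$ gives $K^\Delta=F$.

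Define the support of an element of $K$ to be the set of blocks in $Y$ on which it acts non-trivially, and let $\s$ be the set of minimal non-empty supports. For $S\in\s$, let $N_S$ consist of the elements of $K$ with support contained in $S$. By minimality, $N_S$ is faithful on each block in $S$. By Lemma~\ref{lem:full}, applied to $K$ and the points in blocks outside $S$, it induces a copy of $F$ on each block in $S$. If $S,S'\in\s$ share a block, then $[N_S,N_{S'}]$ acts non-trivially on that block and is supported in $S\cap S'$, so $S=S'$. Hence $\s$ is a block system for $M$.

We claim that the actions of $N_S$ on the blocks in $S$ are equivalent. If $F\le\AGL_1(\F_p)$, then the point stabilizers are the Hall $p'$-subgroups, which are conjugate. If $F=S_k$ with $k\ne6$, then every automorphism of $F$ is inner. If $F=S_6$, then $N_S$, being join-coherent, has an element that induces a $6$-cycle on every block in $S$. An outer automorphism of $S_6$ does not send $6$-cycles to $6$-cycles, and the claim follows.

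Suppose that $\Delta\in S$, and let $T$ be the union of the blocks in $S$. As $F$ is primitive and not regular, a point stabilizer in $F$ fixes just one point. We may therefore identify $T$ with $X\times S$, where $X=\Delta$, so that $N_S$ acts as $F$ on the first coordinate. The sets $\{x\}\times S$ are then the fixed sets in $T$ of the point stabilizers of $N_S$. Since $G_T$ normalizes $N_S$, it preserves this product decomposition and induces on $X$ a group normalizing $F$.

The group $G_T$ is generated by $G_\Delta$ and a power of $c$. The former induces $F$ on $X$. The latter induces a full cycle normalizing $F$, and such a cycle lies in $F$ because $F$ is symmetric or affine. Hence $G^T=F\times M^S$. This group is join-coherent, so its factors have coprime orders by \cite[Theorem~2(a)]{BW}.

Finally, use elements of $G$ to transport the coordinates on $T$ to its translates. This embeds $G$ in $F\wr_\s M$. Equality holds because $G$ contains every $N_S$ and induces $M$ on $Y$.
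\end{proof}

\section{Doubles}\label{sec:doubles}

\begin{lemma}\label{lem:odd}
Let $M\le\Sym(\Z_m)$ contain $y\mapsto y+1$, let $d$ be admissible, and let $e$ be the largest divisor of $m$ of the form $2^jd$.
\begin{enumerate}
\item If $S$ is a class modulo $d$, then $M^S$ has cyclic Sylow $2$-subgroups, and its elements of odd order fix each class modulo $e$ in $S$.
\item For $g\in M$, the residue of $yg-y$ modulo $e$ depends only on $y$ modulo $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The translations of $S$ form a cyclic subgroup of odd index in $M^S$. By Burnside's transfer theorem, $M^S$ has a normal subgroup $O$ of odd order and index $e/d$. It contains every element of odd order, and hence every point stabilizer. So $O$ has $e/d$ orbits, which must be the classes modulo $e$ in $S$. This proves (1).

Each element of $M^S$ is the product of an element of $O$ and a translation. Any $g\in M$ stabilizes $S$ after it is composed with a suitable translation, so (2) follows.
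\end{proof}

Since $m/e$ is odd, we have $\gcd(m,2e)=e$ and $\operatorname{lcm}(m,2e)=2m$. Given $g\in M$, there are two ways to lift the constant residue in Lemma~\ref{lem:odd}(2) to a residue modulo $2e$, for each class modulo $d$. By the Chinese Remainder Theorem, each set of choices defines a unique preimage of $g$ in $D_d(M)$. Thus $D_d(M)$ is a group of order $2^d|M|$, and it contains $x\mapsto x+1$.

\begin{proposition}\label{prop:double}
If $M$ is join-coherent and $d$ is admissible, then $D_d(M)$ is join-coherent.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:lift} to the pairs $\{x,x+m\}$ and the classes $T$ modulo $d$. Here $N=\langle z\rangle$, where $z$ adds $m$ to each point of $T$. The involution $z$ is central in $R$ and fixes no point of $T$. Hence the point stabilizers in $R$ embed in those of $\bar R$, and have odd order. So Lemma~\ref{lem:odd} applies to $D_d(M)$, with $2e$ in place of $e$. In particular $z$ is the only involution in $R$.

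Let $A\le R$. If $|A|$ is even then $z\in A$, and the orbits of $A$ are the preimages of those of $\bar A$. Condition (1) of Lemma~\ref{lem:lift} is then clear. For (2), choose a preimage of even order; it has $z$ as a power.

Suppose that $|A|$ is odd, and that $\bar a\in\bar R$ fixes each orbit of $\bar A$. These orbits have odd length, and the involutions of $\bar R$ have no fixed points, so $\bar a$ has odd order. Let $a$ be its preimage of odd order. Both $A$ and $a$ fix each class modulo $2e$ in $T$, whereas $z$ moves each of these classes. Hence the orbits of $A$ are the non-empty intersections of these classes with the preimages of the orbits of $\bar A$. The same holds for $\langle a\rangle$. This gives both (1) and (2).
\end{proof}

\begin{proposition}\label{prop:doubleconverse}
Let $G\le\Sym(\Z_{2m})$ be join-coherent and contain $x\mapsto x+1$. Suppose that the pairs $\{x,x+m\}$ are blocks, and let $M$ be the group induced on them. Then $G=D_d(M)$ for some admissible $d$.
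\end{proposition}

\begin{proof}
The kernel $K$ of $G\to M$ is a binary code of length $m$ containing the all-one word. Its supports are closed under symmetric difference, and also under union because $K$ is join-coherent. They therefore form a Boolean algebra. Its atoms form a block system for $M$, say the classes modulo $d$, and $|K|=2^d$. Let $T$ be a class modulo $d$ in $\Z_{2m}$, let $z\in K$ move exactly the points of $T$, and put $R=G^T$.

We first show that the kernel of the action $R\to\bar R$ on pairs is generated by $z$. Let $P$ be the subgroup of $G$ fixing each pair in $T$. It is join-coherent, and its kernel on $Z=\Z_{2m}\setminus T$ is $\langle z\rangle$. Let $J$ consist of the elements of $P$ that act on $T$ as $1$ or $z$. If $g\in P$, then an element with the same orbits as $\langle g,z\rangle$ lies in $J$, and has the same orbits as $g$ on $Z$. By Lemma~\ref{lem:rigid}, $P=J\langle z\rangle=J$, as required.

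Suppose that $\bar R$ has an involution $\bar a$ with a fixed point. Choose $h\in R$ with the same orbits as the preimage of $\langle\bar a\rangle$. Then $\bar h^2=1$, and $h$ has cycles of both lengths $2$ and $4$. So $h^2$ lies in the kernel of $R\to\bar R$, but is neither $1$ nor $z$. This is a contradiction.

Hence the point stabilizers in $\bar R$, and so also those in $R$, have odd order. Thus $d$ is admissible for both $M$ and $G$. Lemma~\ref{lem:odd}(2), applied to $G$, gives $G\le D_d(M)$, and the two groups have the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:structure}]
If $G$ is join-coherent, then so are $F$ and $M$, by Lemma~\ref{lem:inherit}. The primitive group $F$ is non-abelian or has prime order. In the first case apply Proposition~\ref{prop:crestedconverse}. If $F=C_2$, number the points along a full cycle and apply Proposition~\ref{prop:doubleconverse}. The converse is given by Propositions~\ref{prop:crested} and~\ref{prop:double}.
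\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:two}]
When $m$ is a power of $2$ we have $e=m$. So by Lemma~\ref{lem:odd}, $d$ is admissible exactly when the classes modulo $d$ are blocks on which $M$ induces only translations. For $M=\Gamma(r_1,\dots,r_{n-1})$ and $d=2^r$ this means that $r\ge r_{n-1}$, since $M$ contains an involution moving just one class modulo $2^{r_{n-1}}$. In this case $D_d(M)=\Gamma(r_1,\dots,r_{n-1},r)$.

By induction and Propositions~\ref{prop:double} and~\ref{prop:doubleconverse}, the join-coherent $2$-groups on $\Z_{2^n}$ containing $x\mapsto x+1$ are precisely the groups $\Gamma(r_1,\dots,r_n)$. Such a group has a unique system of $2^i$ blocks, on which it induces a group of order $2^{2^{r_1}+\dots+2^{r_i}}$. Different sequences therefore give different permutation groups. The number of sequences is the Catalan number in the statement.

Wreath products of join-coherent groups are join-coherent by Proposition~\ref{prop:crested}. Conversely, let $G$ be join-coherent of degree $2^n$, and apply Theorem~\ref{main:structure}. We may assume inductively that $M$ is trivial or of the stated form. In case (a), $F$ is symmetric and coprimality forces $|S|=1$, so $G=F\wr M$. In case (b), if $d=m$ then $G=C_2\wr M$.

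There remains case (b) with $d<m$. Write $M=M_1\wr M_2$, where $M_1$ is the first non-trivial factor and $M_2$ may be trivial. The block systems of $M$ form a chain, and $M^S$ is regular for each class $S$ modulo $d$. Hence $S$ lies in a block of the wreath product, and $M_1$ is not a symmetric group of degree $4$ or more. So $M_1$ is a $2$-group. Lifts to $D_d(M)$ are chosen independently on the classes $S$, and so $G=G_1\wr M_2$, where $G_1$ is a join-coherent $2$-group. The first part of the proof applies to $G_1$.
\end{proof}

\section{Groups defined by codes}\label{sec:codes}

Fix an odd prime $p$ and an integer $k\ge1$, with $p\ge5$ if $k>1$. The \emph{depth} $\nu(a)$ of $a\in\F_p^k$ is the position of its first non-zero coordinate, with $\nu(0)=\infty$. We begin by constructing a group of degree $p^k$ whose orbit partitions are governed by depth.

Consider the rooted tree whose vertices are the strings over $\F_p$ of length at most $k$, and let $\Lambda$ be its set of leaves. A choice of labels $g_v\in\F_p$, for $|v|<k$, defines an automorphism $g$ by the rule $(vx)g=(vg)(x+g_v)$. These automorphisms form a $p$-group in which $(gh)_v=g_v+h_{vg}$. Let $L$ be the subgroup defined by
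\begin{equation}\label{eq:sum}
g_v=\sum_{x\in\F_p}g_{vx}\qquad\text{whenever }|v|\le k-2,
\end{equation}
acting on $\Lambda$. For $g\in L$ and $|v|\le k-2$ put $\mu_v(g)=\frac12g_v^2+\sum_xx\,g_{vx}$. By \eqref{eq:sum},
\[ \sum_x x\,(gh)_{vx}=\sum_x x\,g_{vx}+\sum_x x\,h_{(vg)x}-g_vh_{vg}, \]
and so $\mu_v(gh)=\mu_v(g)+\mu_{vg}(h)$. We obtain a homomorphism $\alpha:L\to\F_p^k$ with coordinates
\[ \alpha_1(g)=g_\varnothing,\qquad \alpha_j(g)=\sum_{|v|=j-2}\mu_v(g)\quad(2\le j\le k). \]

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $H\le L$, and let $n$ be the least depth of an element of $\alpha(H)$. Every $a\in\F_p^k$ of depth $n$ equals $\alpha(g)$ for some $g\in L$ with the same orbits as $H$.
\item For $1\le j\le k$ there is a subgroup $L_j\le L$ with $\alpha(L_j)=\{a\mid\nu(a)\ge j\}$ and the following property. If $H\le L_j$ and $\alpha_j(H)\ne0$, then every $g\in L$ with the same orbits as $H$ satisfies $\nu(\alpha(g))=j$.
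\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g\in L$ fixes $v$ and that $g_v\ne0$. If $|v|\le k-2$, then by \eqref{eq:sum} the element $g^p$ fixes each child of $v$ and has label $g_v$ there. By induction, $g$ is transitive on the leaves below $v$.

Call a non-leaf vertex $v$ fixed by $H$ \emph{active} if $h_v\ne0$ for some $h\in H$, and \emph{passive} otherwise. The non-trivial orbits of $H$ are the sets of leaves below the active vertices. Hence $g\in L$ has the same orbits as $H$ if and only if its labels are zero at the passive vertices and non-zero at the active ones. By \eqref{eq:sum}, no passive vertex has exactly one active child.

We need the following fact, for $p\ge5$.
\begin{itemize}
\item[$(*)$] If $X\subseteq\F_p$ and $|X|\ge2$, then there are non-zero elements $c_x$, for $x\in X$, such that $\sum c_x=0$ and $\sum xc_x$ has any prescribed non-zero value. If $|X|\ge3$ then the value may also be zero.
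\end{itemize}
This is clear for $|X|=2$. If $|X|\ge3$, then no coordinate vanishes identically on the solution space of $\sum c_x=\sum xc_x=0$. A vector space over $\F_p$ is not a union of $p$ or fewer proper subspaces, so there is a nowhere-zero solution. Now add $\lambda$ to one coordinate and $-\lambda$ to another, with $\lambda\ne0$ chosen to keep both non-zero. This makes $\sum xc_x$ non-zero, and scaling completes the proof of $(*)$.

For (1) we may assume that $H\ne1$. Let $j-1$ be the least length of an active vertex. Then $\alpha_i(H)=0$ and $a_i=0$ for $i<j$, and $a_j\ne0$ if and only if $\alpha_j(H)\ne0$. We choose the labels of $g$ level by level, starting with zeros at all lengths less than $j-1$.

If $j=1$ then $\alpha_1(H)\ne0$, and we put $g_\varnothing=a_1$. If $j>1$, use $(*)$ to label the active children of each vertex of length $j-2$, and give the other children label zero. We can arrange that $\alpha_j(g)=a_j$, unless $a_j=0$ and there are only two active vertices of length $j-1$. But if there are only two, then they are siblings on which the elements of $H$ have opposite labels. Then $\alpha_j(H)\ne0$, so $a_j\ne0$.

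Now let $i>j$, and suppose that the labels of length at most $i-2$ have been chosen. Label the children of each passive vertex of length $i-2$ using $(*)$, as before. For every other vertex $v$ of this length, the only constraint on the labels of its children is \eqref{eq:sum}. There is at least one such $v$, lying at or below an active vertex. Adding $\lambda$ and $-\lambda$ to the labels of two of its children changes $\mu_v(g)$ by an arbitrary amount. So we can make $\alpha_i(g)=a_i$. This proves (1).

For (2), put $L_1=L$. For $j\ge2$, fix a vertex $v$ of length $j-2$, and let $L_j$ consist of the elements of $L$ whose labels vanish except at $v0$, $v1$ and their descendants. On $L_j$ we have $\alpha_i=0$ for $i<j$, and $\alpha_j(g)=g_{v1}=-g_{v0}$. In all cases $\alpha_j(L_j)\ne0$, since a label can be continued down a path so as to satisfy \eqref{eq:sum}.

Suppose that $H\le L_j$ and $\alpha_j(H)\ne0$. The active vertices are $v0$ and $v1$, or the root if $j=1$. So any $g$ with the same orbits as $H$ lies in $L_j$ and has $\alpha_j(g)\ne0$. Taking $H=L_j$ and using (1), we see that $\alpha(L_j)$ contains all vectors of depth $j$. These span $\{a\mid\nu(a)\ge j\}$.
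\end{proof}

We also put $L_\infty=1$.

\begin{definition*}
Let $M\le\Sym(Y)$ have order prime to $p$, and let $Q$ be an $M$-invariant subspace of $(\F_p^k)^Y$. Put
\[ B=\{b\in L^Y\mid(\alpha(b_y))_{y\in Y}\in Q\},\qquad G(Q,M)=B\rtimes M\le L\wr M, \]
acting on $\Lambda\times Y$. The \emph{profile} of a word $q\in Q$ is the function $y\mapsto\nu(q_y)$.
\end{definition*}

\begin{proposition}\label{prop:criterion}
The group $G(Q,M)$ is join-coherent if and only if
\begin{enumerate}
\item $M$ is join-coherent,
\item the profiles of $Q$ are closed under pointwise minimum, and
\item for each $t\in M$, every $t$-invariant profile of $Q$ is the profile of a word of $Q$ fixed by $t$.
\end{enumerate}
Condition \emph{(2)} always holds if $|Y|\le p$.
\end{proposition}

\begin{proof}
For $K\le B$, write $K_y$ for its projection to the factor $L$ at $y$.

Assume (1)--(3), and let $H\le G(Q,M)$. By the Schur--Zassenhaus theorem we may conjugate $H$ so that $H=K\rtimes D$, with $K\le B$ and $D\le M$. The group $K_y$ depends only on the $D$-orbit of $y$. The orbits of $H$ are the sets $O\times yD$, where $O$ is an orbit of $K_y$.

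Let $\rho(y)$ be the least depth in $\alpha(K_y)$. Then $\rho$ is constant on $D$-orbits, and it is a profile by (2). Choose $t\in M$ with the same orbits as $D$. By (3), some $q\in Q$ with profile $\rho$ is constant on these orbits. By Lemma~\ref{lem:local}(1) there is $b\in L^Y$, constant on the same orbits, such that $\alpha(b_y)=q_y$ and $b_y$ has the same orbits as $K_y$. Then $b\in B$. The elements $b$ and $t$ commute and have coprime orders, so $bt$ has the same orbits as $H$.

Conversely, let $G(Q,M)$ be join-coherent. Then (1) holds by Lemma~\ref{lem:inherit}. Let $\rho$ be the pointwise minimum of the profiles of two words of $Q$, and let $t\in M$ fix $\rho$. Both (2) and (3) will follow if we find a $t$-fixed word with profile $\rho$. The group
\[ K=\{b\in B\mid b_y\in L_{\rho(y)}\text{ for all }y\} \]
is normalized by $t$. By Lemma~\ref{lem:local}(2) it contains preimages of the two words, so $\alpha_{\rho(y)}(K_y)\ne0$ whenever $\rho(y)$ is finite.

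Let $g$ have the same orbits as $K\langle t\rangle$. Its image $t'\in M$ has the same orbits as $t$. Let $r$ be the order of $t'$. Then $g^r\in B$ commutes with $g$, so its image $q\in Q$ is fixed by $t'$, and hence by $t$. If $y$ lies in a $t'$-orbit of length $s$, then $g^s$ induces on $\Lambda\times\{y\}$ an element of $L$ with the same orbits as $K_y$. So does $g^r$, since $r/s$ is prime to $p$. By Lemma~\ref{lem:local}(2), $q$ has profile $\rho$.

For the last assertion, take two words $q,q'$. At each $y$ where they are not both zero, the combinations $\lambda q+\lambda'q'$ of depth greater than $\min(\nu(q_y),\nu(q'_y))$ correspond to a proper subspace of $\F_p^2$. At most $p$ such subspaces cannot cover $\F_p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:codes}]
Embed $G$ in $C_p\wr M$, and let $K$ be its intersection with the base group. By the Schur--Zassenhaus theorem, $K$ has a complement in $G$, and this complement is conjugate to $M$ under the base group. So we may assume that $G=K\rtimes M$. This is the group $G(K,M)$ with $k=1$, for which $L=C_p$ and a profile is determined by a support. Now apply Proposition~\ref{prop:criterion}.
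\end{proof}

\section{Exact covers}\label{sec:covers}

We first use Proposition~\ref{prop:criterion} to make join-coherence detect words of low weight. The \emph{weight} of a word in $(\F_p^k)^{\Z_\ell}$ is the number of $y\in\Z_\ell$ at which its entry is a non-zero vector.

Let $\ell$ be an odd prime and let $p\equiv1\pmod\ell$ be prime, so that $p>2\ell$. Let $\zeta\in\F_p$ have order $\ell$, and let $1\le\delta\le\ell$. Consider the Reed--Solomon code of words $y\mapsto f(\zeta^y)$, where $f$ is a polynomial of degree at most $\ell-\delta$. It is invariant under shifts and contains the constants. By counting and prescribing roots of $f$, we see that its non-empty supports are exactly the sets of size at least $\delta$.

Let $V\le(\F_p^k)^{\Z_\ell}$ consist of the words whose last coordinate lies in this code. Let $T$ be any shift-invariant subspace of $(\F_p^k)^{\Z_\ell}$ containing the constant words. Let $M=\Z_\ell\times\Z_2$ act regularly on itself, and let $Q$ be the $M$-invariant space of words
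\[ (y,\varepsilon)\mapsto v_y+(-1)^\varepsilon\tau_y\qquad(v\in V,\ \tau\in T). \]
We write $G(T,\delta)$ for $G(Q,M)$. It is a soluble group of degree $2\ell p^k$.

\begin{proposition}\label{prop:weight}
The group $G(T,\delta)$ contains a full cycle. It fails to be join-coherent if and only if some word of $T$ has weight less than $\delta$ and has an entry of depth $k$.
\end{proposition}

\begin{proof}
The space $Q$ contains every word that depends only on $\varepsilon$. In particular $B$ contains a constant element $b$ with $\alpha_1(b_y)\ne0$. Its product with a generator of $M$ is a full cycle.

Conditions (1) and (2) of Proposition~\ref{prop:criterion} hold, because $M$ is cyclic and $2\ell<p$. Condition (3) holds for the identity, and also for elements of order $\ell$ or $2\ell$, by the first sentence of this proof. It remains to consider the involution in $M$. Its fixed words are those with $\tau=0$. Since $p$ is odd,
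\[ \min\bigl(\nu(v_y+\tau_y),\nu(v_y-\tau_y)\bigr)=\min\bigl(\nu(v_y),\nu(\tau_y)\bigr). \]
So each invariant profile is the minimum of a profile of $V$ and a profile of $T$. Taking $v=0$ shows that every profile of $T$ occurs. The profiles of $V$ are closed under minimum, as $\ell<p$. Therefore (3) holds if and only if every profile of $T$ is a profile of $V$.

Finally, a function $\Z_\ell\to\{1,\dots,k,\infty\}$ fails to be a profile of $V$ exactly when it takes the value $k$ and is finite at fewer than $\delta$ points. This follows from the description of the supports of the Reed--Solomon code.
\end{proof}

When $k=1$, the proposition says that $G(T,\delta)$ is join-coherent exactly when the cyclic code $T$ has minimum distance at least $\delta$. So the join-coherent groups of degree $2\ell p$ already determine the minimum distances of all these codes.

To encode an exact cover problem in a shift-invariant code we use \emph{Sidon sets}, in which a sum of two elements determines the summands. The integers $i+2ri^2$, for $1\le i\le r$, form a Sidon set, because a sum of two of them determines $i+j$ and $i^2+j^2$.

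\begin{lemma}\label{lem:translates}
Given $3$-subsets $X_1,\dots,X_s$ of $\{1,\dots,3n\}$, with $s\ge1$, one can construct sets of integers $A=\{a_1,\dots,a_{3n}\}$ and $\Phi$, and an integer $h$, all polynomially bounded in $n$ and $s$, with the following properties.
\begin{enumerate}
\item Each translate of $\Phi$ meets $A$ in at most one point or in a set $\{a_i\mid i\in X_j\}$, and each of the latter sets occurs.
\item $A+\Phi-\Phi\subseteq[1,h]$ and $A-\Phi\subseteq[h+1,2h]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the Sidon set above, with $r=3n$. Put $\beta=2\max A$ and
\[ \Phi=\{a_i-j\beta\mid 1\le j\le s,\ i\in X_j\}. \]
Then $a_i\in b+\Phi$ if and only if $b=j\beta+a_i-a_{i'}$ for some $j$ and some $i'\in X_j$. The integer $b$ determines $j$. If $b\ne j\beta$, then it also determines $i$, by the Sidon property. If $b=j\beta$, then the condition is that $i\in X_j$. This proves (1), which is unaffected by translating $A$ or $\Phi$.

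Translate $A$ so that the least element of $A+\Phi-\Phi$ is $1$, and let $h$ be the greatest element. Then translate $\Phi$ so that $-h\in\Phi$. Now $A-\Phi-h\subseteq[1,h]$, giving (2).
\end{proof}

We identify $\F_p^{\Z_\ell}$ with $\mathcal R=\F_p[x]/(x^\ell-1)$. For a set $X$ of integers, write $\sigma_X=\sum_{i\in X}x^i\in\mathcal R$. The next lemma will force one coordinate of a word of low weight to be a monomial. The position of that monomial then serves as an origin in $\Z_\ell$.

\begin{lemma}\label{lem:marker}
Let $E=\{e_1,\dots,e_N\}$ be a Sidon set in $\Z_\ell$, where $N<p$, and let $\psi=\sum_i i\,x^{e_i}$. If $v\in\mathcal R$ has weight $t$, where $2\le t\le2N-1$, then the supports of $\sigma_Ev$ and $\psi v$ together contain at least $2N-1$ points.
\end{lemma}

\begin{proof}
Let $r(y)$ be the number of ways to write $y=z+e_i$ with $v_z\ne0$. If $r(y)$ is $1$ or $2$, then $\sigma_Ev$ and $\psi v$ do not both vanish at $y$, since the vectors $(1,i)$ are pairwise linearly independent. We have $\sum r(y)=tN$, and the Sidon property gives $\sum r(y)(r(y)-1)\le t(t-1)$. The quantity $\frac12r(3-r)$ equals $1$ for $r=1,2$, and is at most $0$ for other integers $r$. So the number of $y$ with $r(y)\in\{1,2\}$ is at least
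\[ \tfrac12\sum_y r(y)\bigl(3-r(y)\bigr)\ge\tfrac12\,t(2N+1-t)\ge2N-1. \qedhere \]
\end{proof}

Now take an instance of \textsc{Exact Cover by 3-Sets}, which we may assume has $s\ge n\ge1$. Let $A$, $\Phi$ and $h$ be given by Lemma~\ref{lem:translates}, and put
\[ W=[1,h]\setminus A,\qquad N=|W|+n+3,\qquad w=1+|W|+N+n=2N-2. \]
Note that $|A|$, $|\Phi|$ and $|W|$ are at most $h$, and that $N\le2h$. Let $E=\{2h+i+2Ni^2\mid1\le i\le N\}$. Let $\ell$ be the least prime greater than both $2\max E$ and $(2h+1)w$, and let $p$ be the least prime congruent to $1$ modulo $\ell$. Then $E$ is a Sidon set in $\Z_\ell$, and $N<p$.

Take $k=6$. For $u,v\in\mathcal R$ define the word
\[ [u,v]=\bigl(u,\ \ \sigma_\Phi u-\sigma_Av,\ \ \sigma_Wv,\ \ \sigma_Ev,\ \ \psi v,\ \ v\bigr)\in\mathcal R^6. \]
Let $T$ be the shift-invariant space spanned by these words and the constant words.

\begin{proposition}\label{prop:cover}
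The instance has an exact cover if and only if some word of $T$ has weight at most $w$ and has an entry of depth $6$.
\end{proposition}

\begin{proof}
Suppose that there is an exact cover. By Lemma~\ref{lem:translates}, there is a set $U\subseteq A-\Phi$ of size $n$ such that the translates $b+\Phi$, for $b\in U$, cover each point of $A$ exactly once. These translates lie in $[1,h]$, so $\sigma_\Phi\sigma_U-\sigma_A$ is supported in $W$. The word $[\sigma_U,1]$ therefore has support $\{0\}\cup W\cup U\cup E$, of size $w$. Its entry at $0$ is $(0,0,0,0,0,1)$.

Conversely, let $\tau\in T$ have weight at most $w$ and an entry of depth $6$. Let $u$ and $v$ be its first and last coordinates, so that $v\ne0$. A word of $T$ whose first and last coordinates vanish is constant. Hence $\tau-[u,v]$ is constant. Since $u$ and $v$ have weight at most $w$, each coordinate of $[u,v]$ has weight at most $2hw$. As $\ell>2hw+w$, it follows that $\tau=[u,v]$.

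Since $w=2N-2$, Lemma~\ref{lem:marker} shows that $v$ has weight $1$. After shifting and scaling we may assume that $v=1$. Put
\[ U=\{b\in A-\Phi\mid u_b\ne0\},\qquad A_0=A\setminus(U+\Phi). \]
For $a\in A_0$, the coefficient of $x^a$ in $\sigma_\Phi u$ is $\sum_{f\in\Phi}u_{a-f}=0$, so the second coordinate of $\tau$ is non-zero at $a$. Thus the support of $\tau$ contains $\{0\}$, $W$, $A_0$, $U$ and $E$. These sets are pairwise disjoint in $\Z_\ell$, by Lemma~\ref{lem:translates}(2) and the choice of $E$ and $\ell$. Hence $|U|+|A_0|\le n$.

Each translate of $\Phi$ contains at most three points of $A$, so
\[ 3n\le3|U|+|A_0|\le3n-2|A_0|. \]
Therefore $A_0$ is empty, $|U|=n$, and the translates $b+\Phi$ with $b\in U$ partition $A$ into triples. By Lemma~\ref{lem:translates}(1) these triples form an exact cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:hard}]
Let $G=G(T,w+1)$, with $T$ as just defined. By Propositions~\ref{prop:weight} and~\ref{prop:cover}, $G$ contains a full cycle, and is join-coherent if and only if there is no exact cover.

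We check that $G$ can be computed in polynomial time. The integers $h$, $N$ and $\ell$ are polynomially bounded in $n$ and $s$. Linnik's theorem \cite{Li} states that the least prime in a reduced residue class modulo $\ell$ is at most $c\ell^{C}$, for absolute constants $c$ and $C$. So $p$, and with it the degree $2\ell p^6$, is polynomially bounded, and both primes can be found by trial division.

Next we need generators for $L$. Take one element with label $1$ along a path from the root. For each pair of non-leaf siblings, take one element with labels $1$ and $-1$ along paths descending from them. All other labels are zero. These elements generate $L$, as one sees by clearing the labels of a given element one level at a time. Since $\ker\alpha$ has index $p^6$, we can compute a transversal for it, and then generators by Schreier's lemma. The group $G$ is generated by $M$, by $\ker\alpha$ acting on one copy of $\Lambda$, and by preimages of a basis of $Q$.

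Finally, the sets of sibling leaves form a system of blocks of size $p$, and $G$ induces $C_p$ on each. By Lemma~\ref{lem:local}(2), the coordinate $\alpha_6$ can be altered freely by elements fixing all these blocks. So the group induced on the set of blocks is $G(T',1)$, formed with $k=5$, where $T'$ is obtained by deleting the last coordinate of $T$. It is join-coherent by Proposition~\ref{prop:weight}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} R.~A. Bailey and P.~J. Cameron, \emph{Crested products of association schemes}, J. London Math. Soc. (2) \textbf{72} (2005), 1--24.

\bibitem{BMT} E.~R. Berlekamp, R.~J. McEliece and H.~C.~A. van Tilborg, \emph{On the inherent intractability of certain coding problems}, IEEE Trans. Inform. Theory \textbf{24} (1978), 384--386.

\bibitem{BW} J.~R. Britnell and M. Wildon, \emph{Orbit coherence in permutation groups}, J. Group Theory \textbf{17} (2014), 73--109. Theorem numbers refer to arXiv:1205.4960.

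\bibitem{CW} P.~J. Cameron and T. Wu, \emph{The complexity of the weight problem for permutation and matrix groups}, Discrete Math. \textbf{310} (2010), 408--416.

\bibitem{EP} S. Evdokimov and I. Ponomarenko, \emph{Schurity of S-rings over a cyclic group and generalized wreath product of permutation groups}, arXiv:1012.5393.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, San Francisco, 1979.

\bibitem{Li} U.~V. Linnik, \emph{On the least prime in an arithmetic progression. I. The basic theorem}, Mat. Sbornik N.S. \textbf{15} (1944), 139--178.

\bibitem{LR} M. Lohrey and A. Rosowski, \emph{Finding cycle types in permutation groups with few generators}, arXiv:2503.02864.

\bibitem{MP} M. Muzychuk and I. Ponomarenko, \emph{Finding a cycle base of a permutation group in polynomial time}, arXiv:1702.05292.

\bibitem{Su} Z. \v{S}uni\'c, \emph{Hausdorff dimension in a family of self-similar groups}, Geom. Dedicata \textbf{124} (2007), 213--236.

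\end{thebibliography}

\end{document}
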